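\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Transmission problems via Green's formula]{$C^{1,\alpha}$ interface transmission problems via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Caffarelli, Soria-Carro and Stinga on existence, uniqueness and optimal regularity for harmonic transmission problems with $C^{1,\alpha}$ interfaces. Both the regularity and the transmission condition are read off from Green's formula for one affine function.
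\end{abstract}

\maketitle

\section{Introduction}

The study of transmission problems goes back to the work of M.~Picone in elasticity \cite{Picone}, and a general theory for smooth interfaces was developed by M.~Schechter \cite{Schechter}. For harmonic functions and interfaces that are only $C^{1,\alpha}$, L.~A.~Caffarelli, M.~Soria-Carro and P.~R.~Stinga \cite{CSS} showed that solutions are $C^{1,\alpha}$ up to the interface from both sides. Related results can be found in \cite{Dong,Erneta-SoriaCarro,Muller} and in the survey \cite{BPU}. The purpose of this note is to give a simpler proof of the main theorem of \cite{CSS}.

Fix $n\geq2$ and $0<\alpha<1$. We are given a smooth bounded domain $\Omega\subset\R^n$ and a subdomain $\Omega_1\subset\subset\Omega$ with $C^{1,\alpha}$ boundary $\Gamma$. We put $\Omega_2=\Omega\setminus\overline{\Omega}_1$, write $\nu$ for the unit normal on $\Gamma$ pointing into $\Omega_1$, and write $u_i$ for the restriction of a function $u$ to $\overline{\Omega}_i$. The transmission problem with datum $g:\Gamma\to\R$ is
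\begin{equation}\tag{TP}\label{eq:TP}
\begin{cases}
\Delta u_i=0&\hbox{in}~\Omega_i,\quad i=1,2\\
u_2=0&\hbox{on}~\partial\Omega\\
u_1=u_2&\hbox{on}~\Gamma\\
(u_1)_\nu-(u_2)_\nu=g&\hbox{on}~\Gamma.
\end{cases}
\end{equation}
By a \emph{classical solution} we mean a function $u\in C(\overline{\Omega})$, harmonic in $\Omega_1\cup\Omega_2$, for which the one-sided derivatives
$$
(u_1)_\nu(z)=\lim_{t\to0^+}\frac{u(z+t\nu(z))-u(z)}{t},\qquad
(u_2)_\nu(z)=\lim_{t\to0^+}\frac{u(z)-u(z-t\nu(z))}{t}
$$
exist at every $z\in\Gamma$ and \eqref{eq:TP} holds pointwise. As in \cite{CSS}, a \emph{distributional solution} is a function $u\in C(\overline\Omega)$ that vanishes on $\partial\Omega$ and satisfies $\Delta u=g\,dH^{n-1}\big|_\Gamma$ in the sense of distributions in $\Omega$.

\begin{thm}[{\cite[Theorem 1.1]{CSS}}]\label{thm:main}
For every $g\in C^{0,\alpha}(\Gamma)$, problem \eqref{eq:TP} has exactly one classical solution $u$, which is also its only distributional solution. It satisfies $u_i\in C^{1,\alpha}(\overline{\Omega}_i)$, $i=1,2$, and
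$$\|u_1\|_{C^{1,\alpha}(\overline{\Omega}_1)}+\|u_2\|_{C^{1,\alpha}(\overline{\Omega}_2)}\leq C\|g\|_{C^{0,\alpha}(\Gamma)}$$
where $C=C(n,\alpha,\Gamma,\Omega)>0$.
\end{thm}

The sign condition $g\geq0$ of \cite{CSS} is not needed. The dependence of $C$ on $\Omega$, left implicit there, cannot be removed, see Remark~\ref{rem:constant}.

Let $\Phi$ be the fundamental solution of the Laplacian, with $\Delta\Phi=\delta_0$. Up to a harmonic function in $\Omega$, the solution will be the single layer potential
\begin{equation}\label{eq:v}
v(x)=\int_\Gamma\Phi(x-y)g(y)\,dH^{n-1}_y.
\end{equation}
We will deduce Theorem~\ref{thm:main} from the following statement, in which $d(x)=\dist(x,\Gamma)$.

\begin{thm}[Estimates at the interface]\label{thm:interface}
Let $g\in C^{0,\alpha}(\Gamma)$. There is $C=C(n,\alpha,\Gamma)>0$ such that
\begin{equation}\label{eq:bounds}
|\nabla v(x)|+d(x)^{1-\alpha}|D^2v(x)|\leq C\|g\|_{C^{0,\alpha}(\Gamma)}\qquad\hbox{for all}~x\in\R^n\setminus\Gamma.
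\end{equation}
Moreover, for every $z\in\Gamma$,
\begin{equation}\label{eq:jump}
\lim_{t\to0^+}\big[\nabla v(z+t\nu(z))-\nabla v(z-t\nu(z))\big]=g(z)\nu(z).
\end{equation}
\end{thm}

The idea is that, near a point $z\in\Gamma$, the singular part of $v$ should be the function that equals $g(z)\nu(z)\cdot(x-z)$ in $\Omega_1$ and zero outside. Green's formula writes this function \emph{exactly} as a single layer plus a double layer potential on the curved surface $\Gamma$. When we subtract it from $v$, the remaining densities vanish at $z$ to orders $\alpha$ and $1+\alpha$. Then \eqref{eq:bounds} follows by taking absolute values inside the integral, and \eqref{eq:jump} by dominated convergence.

Let us compare this with the earlier proofs. The one in \cite{CSS} rests on a stability theorem for nearly flat interfaces and an iteration over scales. H.~Dong \cite{Dong} gave a short reduction, valid also for elliptic systems, to two substantial results: the $C^{1,\alpha}$ estimate for the Neumann problem in a $C^{1,\alpha}$ domain, and the piecewise Schauder estimates of \cite{Dong2012}. The regularity of $v$ is also contained in a theorem of C.~Miranda \cite{Miranda} on boundary integrals with odd kernels, whose proof was simplified in \cite[Theorem 4.17]{DLM}. Closest to our argument is the work of D.~Mitrea, M.~Mitrea and J.~Verdera \cite{MMV}, where the necessary cancellation comes from the fact that the Cauchy--Clifford integral reproduces constants. Green's formula plays that role here. We need no flattening, iteration, principal values or Clifford algebra, and no separate theory of jump relations. The only regularity theorem we quote is the one for the Dirichlet problem in the smooth domain $\Omega$, which serves to adjust the values on $\partial\Omega$.

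Two of our ingredients are borrowed. Passing from a bound like \eqref{eq:bounds} to H\"older continuity is an argument of Hardy and Littlewood \cite{Hardy-Littlewood}, used for layer potentials in \cite{DLM,Miranda,MMV}. Subtracting Green's formula for a simple harmonic function is a known device in numerical analysis for regularizing boundary integrals, see \cite{Liu-Rudolphi,SKKC} and, especially, the density interpolation method of C.~P\'erez-Arancibia, L.~M.~Faria and C.~Turc \cite{PFT}. Our observation is that this device, at first order, already proves the sharp theorem on $C^{1,\alpha}$ interfaces.

Section~\ref{Section:potential} collects the basic properties of $\Gamma$ and $v$. Theorems~\ref{thm:interface} and~\ref{thm:main} are proved in Sections~\ref{Section:interface} and~\ref{Section:main}. For completeness, the standard geometric facts that we use are verified in the appendix.

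\medskip

\noindent\textbf{Notation.} We write $\chi$ for the characteristic function of $\Omega_1$, $H^{n-1}$ for surface measure, and $B_r(x)$ for the open ball of radius $r$ and center $x$. Unless otherwise stated, $C$ denotes a constant that depends only on $n$, $\alpha$ and $\Gamma$.

\section{The single layer potential}\label{Section:potential}

The regularity of $\Gamma$ enters through the following three properties, proved in Section~\ref{Section:appendix}.

\begin{lem}[Geometry of the interface]\label{lem:geometry}
There are $C,r_0>0$ such that the following hold.
\begin{enumerate}[$(i)$]
\item For all $y,z\in\Gamma$,
$$|\nu(y)-\nu(z)|\leq C|y-z|^\alpha,\qquad|\nu(z)\cdot(y-z)|\leq C|y-z|^{1+\alpha}.$$
\item For all $x\in\R^n$ and $r>0$,
$$\int_{\Gamma\cap B_r(x)}\frac{dH^{n-1}_y}{|x-y|^{n-1-\alpha}}\leq Cr^\alpha,\qquad
\int_{\Gamma\setminus B_r(x)}\frac{dH^{n-1}_y}{|x-y|^{n-\alpha}}\leq Cr^{\alpha-1}.$$
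In particular, $\int_\Gamma|x-y|^{\alpha+1-n}\,dH^{n-1}_y\leq C$.
\item Let $z\in\Gamma$, and let $(U,e)$ be either $(\Omega_1,\nu(z))$ or $(\R^n\setminus\overline{\Omega}_1,-\nu(z))$. If $x\in\overline{U}\cap B_{r_0}(z)$ and $0<t\leq r_0$, then $x+te\in U$ and $d(x+te)\geq t/2$.
\end{enumerate}
\end{lem}

Recall that $\Phi(\xi)=\frac1{2\pi}\log|\xi|$ if $n=2$, and $\Phi(\xi)=-c_n|\xi|^{2-n}$, with $c_n>0$, if $n\geq3$. In every dimension,
\begin{equation}\label{eq:Phi}
|D^k\Phi(\xi)|\leq C|\xi|^{2-n-k}\qquad\hbox{for}~k=1,2,3,
\end{equation}
and $|\Phi(\xi)|\leq C(n,\alpha,R)|\xi|^{\alpha+1-n}$ for $|\xi|\leq R$.

\begin{lem}\label{lem:potential}
Let $g\in C(\Gamma)$. The function $v$ in \eqref{eq:v} is continuous in $\R^n$, harmonic in $\R^n\setminus\Gamma$, and satisfies $\Delta v=g\,dH^{n-1}\big|_\Gamma$ in the sense of distributions. Also, $\|v\|_{L^\infty(\Omega)}\leq C(n,\alpha,\Gamma,\Omega)\|g\|_{L^\infty(\Gamma)}$.
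\end{lem}

\begin{proof}
The bound for $|\Phi|$ and Lemma~\ref{lem:geometry}$(ii)$ give the absolute convergence of \eqref{eq:v} and the $L^\infty$ estimate. For $0<r<1$, replace $\Phi$ in \eqref{eq:v} by the continuous kernel $\max\{\Phi,\Phi(re_n)\}$. The kernel changes only in $B_r(0)$, and by at most $|\Phi|$. We thus obtain a continuous function that differs from $v$ by at most $Cr^\alpha\|g\|_{L^\infty(\Gamma)}$, so $v$ is continuous. The statements about $\Delta v$ follow by differentiation under the integral sign and by Fubini's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:interface}}\label{Section:interface}

By linearity, we may assume that $\|g\|_{C^{0,\alpha}(\Gamma)}\leq1$. For $z\in\Gamma$, consider the affine function
$$\ell_z(x)=g(z)\,\nu(z)\cdot(x-z).$$

\begin{lem}\label{lem:key}
For every $z\in\Gamma$ and $x\in\R^n\setminus\Gamma$,
\begin{equation}\label{eq:key}
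v(x)-\chi(x)\ell_z(x)=\int_\Gamma K_z(x,y)\,dH^{n-1}_y
\end{equation}
where
$$K_z(x,y)=\big[g(y)-\nabla\ell_z\cdot\nu(y)\big]\Phi(x-y)-\ell_z(y)\,\nu(y)\cdot\nabla\Phi(x-y).$$
If, in addition, $|x-z|\leq2d(x)$, then for all $y\in\Gamma$ and $k=1,2$,
\begin{equation}\label{eq:kernel}
|y-z|\leq3|x-y|\qquad\hbox{and}\qquad|D_x^kK_z(x,y)|\leq C|x-y|^{\alpha+2-n-k}.
\end{equation}
\end{lem}

\begin{proof}
Since $\ell_z$ is harmonic and $\nu$ is the interior normal, Green's formula in $\Omega_1$ (see \cite[Section 2.4]{Gilbarg-Trudinger}) reads
$$\chi(x)\ell_z(x)=\int_\Gamma\big[\nabla\ell_z\cdot\nu(y)\,\Phi(x-y)+\ell_z(y)\,\nu(y)\cdot\nabla\Phi(x-y)\big]\,dH^{n-1}_y$$
for $x\notin\Gamma$. Subtracting this from \eqref{eq:v} gives \eqref{eq:key}. Next, by Lemma~\ref{lem:geometry}$(i)$, for $y\in\Gamma$,
$$|g(y)-\nabla\ell_z\cdot\nu(y)|=\big|\big(g(y)\nu(y)-g(z)\nu(z)\big)\cdot\nu(y)\big|\leq C|y-z|^\alpha$$
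and $|\ell_z(y)|\leq C|y-z|^{1+\alpha}$. Hence, by \eqref{eq:Phi},
$$|D^k_xK_z(x,y)|\leq C\frac{|y-z|^\alpha}{|x-y|^{n-2+k}}+C\frac{|y-z|^{1+\alpha}}{|x-y|^{n-1+k}}.$$
If $|x-z|\leq 2d(x)$ then $|y-z|\leq|x-y|+2d(x)\leq3|x-y|$, and \eqref{eq:kernel} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interface}]
Away from $\Gamma$, the function $\chi$ is locally constant and \eqref{eq:key} can be differentiated in $x$, with $z$ held fixed. Thus, for all $z\in\Gamma$ and $x\notin\Gamma$,
\begin{align}
\nabla v(x)-\chi(x)g(z)\nu(z)&=\int_\Gamma\nabla_xK_z(x,y)\,dH^{n-1}_y\label{eq:gradient}\\
D^2v(x)&=\int_\Gamma D^2_xK_z(x,y)\,dH^{n-1}_y.\notag
\end{align}
Given $x\notin\Gamma$, we use these identities with a point $z\in\Gamma$ nearest to $x$. By \eqref{eq:kernel} and Lemma~\ref{lem:geometry}$(ii)$,
$$|\nabla v(x)|\leq1+C\int_\Gamma\frac{dH^{n-1}_y}{|x-y|^{n-1-\alpha}}\leq C$$
and, since $\Gamma$ does not meet $B_{d(x)}(x)$,
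$$|D^2v(x)|\leq C\int_\Gamma\frac{dH^{n-1}_y}{|x-y|^{n-\alpha}}\leq Cd(x)^{\alpha-1}.$$
This is \eqref{eq:bounds}.

Now fix $z\in\Gamma$ and let $x=z\pm t\nu(z)$, with $0<t\leq r_0$. By Lemma~\ref{lem:geometry}$(iii)$, we have $|x-z|\leq2d(x)$, and $\chi(x)$ equals $1$ for the plus sign and $0$ for the minus sign. By \eqref{eq:kernel},
$$|\nabla_xK_z(x,y)|\leq C|x-y|^{\alpha+1-n}\leq C|y-z|^{\alpha+1-n}.$$
The last function is integrable on $\Gamma$ and independent of $t$. By dominated convergence, as $t\to0^+$, the right hand side of \eqref{eq:gradient} tends to $\int_\Gamma\nabla_xK_z(z,y)\,dH^{n-1}_y$ for both signs. Taking the difference, we get \eqref{eq:jump}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{Section:main}

We first turn \eqref{eq:bounds} into a H\"older estimate by the classical argument of Hardy and Littlewood.

\begin{prop}\label{prop:HL}
Let $U$ be $\Omega_1$ or $\R^n\setminus\overline{\Omega}_1$. If $f\in C^1(U)$ satisfies $|f|\leq1$ and $|\nabla f|\leq d^{\alpha-1}$ in $U$, then $|f(x)-f(y)|\leq C|x-y|^\alpha$ for all $x,y\in U$.
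\end{prop}

\begin{proof}
Let $r=|x-y|$. Since $|f|\leq1$, we may assume that $0<r<r_0/4$.

\smallskip

\noindent\textbf{Case 1.} If $d(x)\geq2r$, then $d\geq r$ on the segment from $x$ to $y$. This segment therefore lies in $U$, and $|f(x)-f(y)|\leq r^\alpha$.

\smallskip

\noindent\textbf{Case 2.} If $d(x)<2r$, let $z\in\Gamma$ be nearest to $x$, so that $x,y\in B_{r_0}(z)$. With $e$ as in Lemma~\ref{lem:geometry}$(iii)$,
$$|f(x+4re)-f(x)|+|f(y+4re)-f(y)|\leq2\int_0^{4r}(t/2)^{\alpha-1}\,dt\leq Cr^\alpha.$$
Since $d(x+4re)\geq2r$, Case 1 gives $|f(x+4re)-f(y+4re)|\leq r^\alpha$. We conclude by adding the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof $C$ may also depend on $\Omega$.

\smallskip

\noindent\textit{Existence and regularity.} By \eqref{eq:bounds} and Proposition~\ref{prop:HL}, the gradient $\nabla v$ is bounded and $\alpha$-H\"older continuous on each side of $\Gamma$, so it extends continuously to $\Gamma$ from each side. Together with Lemma~\ref{lem:potential}, this shows that $v_i\in C^{1,\alpha}(\overline{\Omega}_i)$ and
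$$\|v_1\|_{C^{1,\alpha}(\overline{\Omega}_1)}+\|v_2\|_{C^{1,\alpha}(\overline{\Omega}_2)}\leq C\|g\|_{C^{0,\alpha}(\Gamma)}.$$
By the mean value theorem along the normal line, $(v_i)_\nu=\nabla v_i\cdot\nu$ on $\Gamma$. Thus \eqref{eq:jump} gives $(v_1)_\nu-(v_2)_\nu=g$.

It remains to correct the values on $\partial\Omega$. Since $\Omega$ is smooth, for each $\phi\in C^{2,\alpha}(\overline\Omega)$ there is a harmonic function $h\in C^{2,\alpha}(\overline{\Omega})$ with $h=\phi$ on $\partial\Omega$ and $\|h\|_{C^{2,\alpha}(\overline\Omega)}\leq C\|\phi\|_{C^{2,\alpha}(\overline\Omega)}$, see \cite[Theorems 6.6 and 6.14]{Gilbarg-Trudinger}. We take $\phi=\eta v$, where $\eta$ is a fixed smooth function equal to $0$ near $\Gamma$ and to $1$ near $\partial\Omega$. Differentiating \eqref{eq:v} away from $\Gamma$, we see that $\|\phi\|_{C^{2,\alpha}(\overline\Omega)}\leq C\|g\|_{L^\infty(\Gamma)}$. Then $u=v-h$ is both a classical and a distributional solution, and it satisfies the required estimate.

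\smallskip

\noindent\textit{Uniqueness.} Let $w$ be the difference of two classical solutions, and let $u^*$ be the solution just constructed for $g\equiv1$. For $\vep>0$, the function $W=w+\vep u^*$ satisfies $(W_1)_\nu-(W_2)_\nu=\vep$ on $\Gamma$. It cannot attain its maximum over $\overline\Omega$ at a point of $\Gamma$, because at such a point $(W_1)_\nu\leq0\leq(W_2)_\nu$. By the maximum principle in $\Omega_1$ and $\Omega_2$, the maximum is attained on $\partial\Omega$, so $W\leq0$. Letting $\vep\to0$ we get $w\leq0$ and, by symmetry, $w=0$. Finally, the difference of two distributional solutions is harmonic in $\Omega$ by Weyl's lemma and vanishes on $\partial\Omega$, so it is zero.
\end{proof}

\begin{rem}\label{rem:constant}
Let $n=2$, $\Omega_1=B_1(0)$, $\Omega=B_R(0)$ and $g\equiv1$. The solution is $u(x)=\log(\max\{|x|,1\}/R)$, and $|u(0)|=\log R$ is unbounded as $R\to\infty$. Hence the constant in Theorem~\ref{thm:main} must depend on $\Omega$.
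\end{rem}

\section{Appendix}\label{Section:appendix}

Since $\Omega_1$ is a bounded $C^{1,\alpha}$ domain, there are $r_0,L>0$ with the following property. For each $z\in\Gamma$, in Cartesian coordinates $x=(x',x_n)$ with origin $z$ and $e_n=\nu(z)$,
$$\Omega_1\cap B_{3r_0}(0)=\{x\in B_{3r_0}(0):x_n>\psi(x')\}$$
where $\psi$ is a $C^1$ function on $\{|x'|<3r_0\}$ with $\psi(0)=0$ and $|\nabla\psi(x')|\leq\min\{1,L|x'|^\alpha\}$.

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
$(i)$ The inequalities are trivial if $|y-z|\geq r_0$. Otherwise $y=(y',\psi(y'))$ in the coordinates at $z$, and $\nu(y)$ is the unit vector in the direction of $(-\nabla\psi(y'),1)$. Therefore $|\nu(y)-\nu(z)|\leq2|\nabla\psi(y')|\leq2L|y'|^\alpha$ and $|\nu(z)\cdot(y-z)|=|\psi(y')|\leq L|y'|^{1+\alpha}$.

$(ii)$ We have $H^{n-1}(\Gamma\cap B_s(x))\leq Cs^{n-1}$ for all $x\in\R^n$ and $s>0$. Indeed, if $s\leq r_0$ and $z\in\Gamma\cap B_s(x)$, then $\Gamma\cap B_s(x)$ is contained in the graph of $\psi$ over $\{|x'|<2s\}$. If $s>r_0$, we use that $H^{n-1}(\Gamma)<\infty$. Consequently, the annulus $\{2^jr\leq|x-y|<2^{j+1}r\}$ contributes at most $C(2^jr)^\alpha$ to the first integral when $j<0$, and at most $C(2^jr)^{\alpha-1}$ to the second when $j\geq0$. Both series converge because $0<\alpha<1$. For the last assertion, take $r=1$ and note that $|x-y|^{\alpha+1-n}\leq1$ outside $B_1(x)$.

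$(iii)$ In the coordinates at $z$, let $\rho(p)=p_n-\psi(p')$ if $U=\Omega_1$, and $\rho(p)=\psi(p')-p_n$ otherwise. In $B_{3r_0}(0)$, the function $\rho$ is $2$-Lipschitz and $U=\{\rho>0\}$. Since $\rho(x+te)=\rho(x)+t\geq t$, the ball $B_{t/2}(x+te)\subset B_{3r_0}(0)$ is contained in $U$.
\end{proof}

\end{document}
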